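\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mto}{\multimap}

\begin{document}
\title{A direct approach to the symbolic dynamics of sampled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batko, Mischaikow, Mrozek and Przybylski obtained symbolic dynamics for every continuous map whose graph lies within half a bin of a multivalued map built from a H\'enon time series.
A short proof of their two main theorems is presented.
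It starts from the same computer output and has two elementary steps.
A piecewise linear collapse onto the grid turns orbits of the continuous map into solutions of the multivalued map and conjugates the index maps.
The Hopf trace formula then yields periodic orbits with prescribed itineraries.
\end{abstract}
\maketitle

\section{Introduction}

A time series reveals a dynamical system at finitely many points only.
Binning the observations produces a multivalued map, whose topological invariants can be computed.
The question is what these invariants say about continuous maps compatible with the observations.
The method of \cite{MMRS} answers it when the multivalued map has a continuous selector.
Batko, Mischaikow, Mrozek and Przybylski \cite{BMMP} removed this requirement by means of the Conley index for weak index pairs \cite{BM}.
The purpose of this paper is to give a short proof of their main results.

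We begin with the construction.
Fix a cubical grid of size $\delta$ in $\RR^d$ and write $K_\delta(Y)$ for the union of the grid cubes that meet $Y$.
The data form a map $g\colon D\to\RR^d$ on a finite set $D\subset\RR^d$.
The \emph{sunflower enclosure} of $g$ is
\[
F(x):=K_\delta\bigl(\conv g(K_\delta(x)\cap D)\bigr),\qquad x\in X:=K_\delta(D).
\]
As in \cite[Sections 5 and 10]{BMMP}, it is treated as a multivalued self-map $F\colon X\mto X$ and identified with its graph.
Let $a_\varepsilon(F)$ be the set of continuous maps $f\colon X\to X$ such that every point $(x,f(x))$ is at distance less than $\varepsilon$ from $F$ in the max-norm.

For an $n\times n$ matrix $A$ of zeros and ones, let $\Sigma_A^+$ and $\Sigma_A$ be the spaces of one-sided and two-sided sequences $(w_k)$ in $\{1,\dots,n\}$ with $A(w_k,w_{k+1})=1$ for all $k$.
Both carry the shift map.
A \emph{semiconjugacy} is a continuous surjection that commutes with the dynamics.
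The results to be proved are the following.

\begin{thm}[{\cite[Theorem 1.2]{BMMP}}]\label{thm:2d}
Let $(x_i)$ be the time series of the H\'enon map $(x,y)\mapsto(1-1.65x^2+0.1y,\,x)$ started at the origin, and let
$g(x_i,x_{i+1}):=(x_{i+1},x_{i+2})$ for $100\le i\le 29999$.
Let $F$ be the sunflower enclosure of $g$ for $\delta=0.008127$, and let
\[
A=\begin{pmatrix}
0&0&0&0&0&1\\
0&0&0&1&0&0\\
0&0&0&0&1&0\\
1&0&0&0&0&0\\
0&1&0&0&0&0\\
0&1&1&0&0&0
\end{pmatrix}.
\]
Then $a_{\delta/2}(F)\neq\emptyset$, and a single compact set $N$ has the following properties for all $f\in a_{\delta/2}(F)$:
\begin{itemize}
\item[(i)] $N$ is an isolating neighborhood for $f$;
\item[(ii)] there is a semiconjugacy $\theta_f\colon\Inv(N,f)\to\Sigma_A^+$ under which every periodic sequence is the image of a periodic point;
\item[(iii)] the topological entropy of $f$ on $\Inv(N,f)$ is positive.
\end{itemize}
\end{thm}

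\begin{thm}[{\cite[Theorem 1.3]{BMMP}}]\label{thm:3d}
Let $(x_i)$ be the time series of the delayed H\'enon map $(x,y,z)\mapsto(1-1.65x^2+0.1z,\,x,\,y)$ started at the origin, and let
$g(x_i,x_{i+1},x_{i+2}):=(x_{i+1},x_{i+2},x_{i+3})$ for $100\le i\le 29998$.
Let $F$ be the sunflower enclosure of $g$ for $\delta=0.035258$.
Then all conclusions of Theorem~\ref{thm:2d} hold with
\[
A=\begin{pmatrix}
0&0&0&1&0\\
0&0&0&0&1\\
1&1&0&0&0\\
0&0&1&0&0\\
0&0&1&0&0
\end{pmatrix}.
\]
\end{thm}

Two comments on these statements are needed.
First, they concern specific data sets and are computer assisted.
We use the output of the finite computation on $F$ reported in \cite{BMMP}, which we list in Section~\ref{sec:main} and have not recomputed.
The whole passage from this output to continuous maps is proved here, and no lemma of \cite{BMMP} is used.

Second, \cite[Section 9]{BMMP} works with two-sided sequences and codes a point $x$ by the iterates $f^k(x)$, $k\in\ZZ$.
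This presupposes that $f$ is invertible on $\Inv(N,f)$.
In that case we also obtain the semiconjugacy onto $\Sigma_A$, and for every $f$ we obtain it on the space of full orbits in $N$ (Theorem~\ref{thm:shift}).
Nothing is lost by this formulation: for some $f\in a_{\delta/2}(F)$ there is no semiconjugacy at all from $\Inv(N,f)$ onto the two-sided shift (Proposition~\ref{prop:two}).

The original proof, which is the only one we know of, has two long parts.
The first \cite[Section 5]{BMMP} thickens $F$ horizontally and vertically, and follows isolating neighborhoods, weak index pairs and index maps through both thickenings.
We leave $F$ unchanged.
If $r$ is the map that collapses a collar of each grid hyperplane onto that hyperplane, then
\[
r(f(x))\in F(r(x)),
\]
simply because the graph of $F$ is a cubical set.
Isolation and the conjugacy of index maps are read off from this relation.
The second part \cite[Sections 6--8]{BMMP} lifts $f$ to $p$ copies of the phase space and builds index pairs common to several iterates.
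It then uses the independence of the index of the chosen pair to reach a pair to which Srzednicki's fixed point theorem \cite{Sr} applies.
We keep one pair and compute a trace on its simplicial chains.
A nonzero term of the trace is a cycle of small simplices, that is, an approximate periodic orbit.
The topology needed is textbook material, and no existence, invariance or continuation theorem for the Conley index is involved.
Finally, the algorithmic verification of Lefschetz numbers, for which \cite{BMMP} refers to a thesis, is replaced by a direct inspection of two matrices.

Several ingredients are known.
The pair $R$ in Theorem~\ref{thm:transfer} and the conjugacy of index maps appear in \cite[Theorem 5.13]{BMMP}; our contribution there is the proof.
Collapsing collars is a standard piecewise linear device, and a related map in barycentric coordinates serves to compare indices in \cite{BKMW}.
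Proposition~\ref{prop:exist} is the usual contractible carrier argument; see \cite{GGK} for far more general approximation theorems.
The criterion in Theorem~\ref{thm:periodic} goes back to Szymczak \cite{Sz95,Sz96}, with variants in \cite[Section 2]{Co} and \cite[Theorem 8.6]{BMMP}.
We prove it by adapting the classical proof of the Lefschetz theorem.
Discarding generators that do not contribute to traces, as we do in Section~\ref{sec:main}, is common practice \cite{DFT}.

The paper is organized as follows.
Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:approx} passes from $F$ to $f$, and Section~\ref{sec:periodic} finds periodic orbits.
The two are combined in Section~\ref{sec:shift} and applied to the data in Section~\ref{sec:main}.
The appendix, which the proofs do not use, justifies the comment on two-sided shifts.

\section{Preliminaries}\label{sec:prelim}

We rescale so that $\delta=1$, and use the max-norm throughout.
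An \emph{elementary cube} is a product of sets $\{k\}$ or $[k,k+1]$ with $k\in\ZZ$, and a \emph{cubical set} is a finite union of elementary cubes.
Let $Q_x$ be the smallest elementary cube containing $x$.
From now on $X\subset\RR^d$ is a cubical set, and $\Int$ denotes the interior in $X$.

A map $F\colon X\mto X$ is \emph{cubical} if its values are cubical sets and it is constant on the relative interior of each elementary cube.
If it is also upper semicontinuous, then its graph is closed, and hence
\begin{equation}\label{eq:face}
F(x)\subset F(x')\quad\text{for } x'\in Q_x .
\end{equation}
Therefore the graph $F=\bigcup_{x\in X}Q_x\times F(x)$ is a cubical subset of $\RR^{2d}$.

Let $G$ be either a continuous map $X\to X$ or an upper semicontinuous cubical map with contractible values.
A \emph{solution} for $G$ is a sequence with $x_{k+1}\in G(x_k)$, where $G(x)$ is read as a singleton in the first case.
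For compact $N\subset X$, the solutions $\ZZ\to N$ form a compact shift invariant set $\Sol(N,G)\subset N^{\ZZ}$.
Their terms $x_0$ form the compact set $\Inv(N,G)$, and $N$ is an \emph{isolating neighborhood} if $\Inv(N,G)\subset\Int N$.

Let $N\subset X$ be cubical and put $E:=X\setminus\Int N$.
This set is cubical, since it is the union of the elementary cubes of $X$ not contained in $N$.

\begin{defn}
An \emph{exit pair} for $G$ in $N$ is a pair $P=(P_1,P_2)$ of compact polyhedra $P_2\subset P_1\subset N$ such that
\[
G(P_i)\cap N\subset P_i\quad(i=1,2)\qquad\text{and}\qquad P_1\cap E\subset P_2 .
\]
\end{defn}

These are two of the four conditions that define a weak index pair \cite[Definition 4.7]{BM}, so every cubical weak index pair is an exit pair.
By the first condition, $G$ restricts to a map $G_P$ from $P$ to $T(P):=(P_1\cup E,P_2\cup E)$.
By the second condition and excision, the inclusion $i_P\colon P\to T(P)$ induces an isomorphism in cohomology, which we always take with rational coefficients.
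The \emph{index map} is
\[
I_{G_P}:=G_P^*\circ(i_P^*)^{-1}\colon H^*(P)\to H^*(P).
\]
For multivalued $G$ the map $G_P^*$ has its usual meaning.
Namely, let $\Gamma$ be the pair of graphs $\Gamma_i:=G\cap(P_i\times X)$, with the coordinate projections $u\colon\Gamma\to P$ and $v\colon\Gamma\to T(P)$.
The fibers of $u$ are contractible, so $u^*$ is an isomorphism by the Vietoris--Begle theorem, and $G_P^*$ is defined by
\begin{equation}\label{eq:induced}
u^*\circ G_P^*=v^* .
\end{equation}

Suppose that $N$ is the union of disjoint cubical sets $N_1,\dots,N_n$.
Then $H^*(P)=\bigoplus_jH^*(P\cap N_j)$, and we write $\pi_j\colon H^*(P)\to H^*(P)$ for the projection onto the $j$th summand.
For a word $w=(w_0,\dots,w_{p-1})$ in $\{1,\dots,n\}$ and $I=I_{G_P}$ put
\[
\Lambda_w(I):=\sum_{q}(-1)^q\tr\bigl(\pi_{w_0}I\,\pi_{w_1}I\cdots\pi_{w_{p-1}}I\,\big|\,H^q(P)\bigr).
\]
Positions in a word are counted modulo $p$.
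We call $w$ an \emph{$A$-cycle} if $A(w_k,w_{k+1})=1$ for all $k$.
The \emph{itinerary} of a solution $(x_k)$ in $N$ is the sequence $(w_k)$ with $x_k\in N_{w_k}$.

\section{Approximations of cubical maps}\label{sec:approx}

In this section $F\colon X\mto X$ is an upper semicontinuous cubical map with contractible values.

\begin{prop}\label{prop:exist}
The set $a_{1/2}(F)$ is nonempty.
\end{prop}

\begin{proof}
Subdivide $X$ by the grid of size $1/3$, and let $Q$ be a closed cell of the subdivision.
Each factor of $Q$ contains at most one integer.
Choose $c_Q\in Q$ with an integer coordinate in every factor that contains one.
Then $c_Q\in Q_x$ for all $x\in Q$, so by \eqref{eq:face} the set $F(Q)=F(c_Q)$ is contractible.

We construct a continuous $f$ with $f(Q)\subset F(Q)$ for all $Q$ by induction on $\dim Q$.
At a vertex take any point of its image under $F$.
Once $f$ is defined on the proper faces of $Q$, it maps them into the contractible set $F(Q)$, and so it extends to a map $Q\to F(Q)$.
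For $x\in Q$ the point $(x,f(x))$ is within $1/3$ of $(c_Q,f(x))\in F$.
\end{proof}

For $0<\eta<1/2$ let $r\colon\RR\to\RR$ be the continuous function that equals $k$ on $[k-\eta,k+\eta]$ for each $k\in\ZZ$ and is affine between these intervals.
We let $r$ act coordinatewise on Euclidean space of any dimension.

\begin{lem}\label{lem:r}
If $C$ is a cubical set, then $r^{-1}(C)$ is the closed $\eta$-neighborhood of $C$; in particular, it is a polyhedron.
The maps $r_t:=(1-t)\id+tr$, $t\in[0,1]$, send each of the sets $C$ and $r^{-1}(C)$ into itself.
\end{lem}

\begin{proof}
We may assume that $C$ is an elementary cube.
The first claim follows from $r^{-1}(k)=[k-\eta,k+\eta]$ and $r^{-1}([k,k+1])=[k-\eta,k+1+\eta]$.
The second holds because the sets $C\subset r^{-1}(C)$ are convex and $r$ maps both into $C$.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $N$ be a cubical isolating neighborhood for $F$, let $P$ be a cubical exit pair for $F$ in $N$, and let $f\in a_{1/2}(F)$.
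Then $\eta$ can be chosen so that
\begin{itemize}
\item[(i)] $r(f(x))\in F(r(x))$ for all $x\in X$;
\item[(ii)] $N$ is an isolating neighborhood for $f$;
\item[(iii)] the sets $R_i:=N\cap r^{-1}(P_i)$ form an exit pair $R$ for $f$ in $N$;
\item[(iv)] $r^*\colon H^*(P)\to H^*(R)$ is an isomorphism and $r^*I_{F_P}=I_{f_R}r^*$.
\end{itemize}
\end{thm}

\begin{proof}
The graph of $f$ is compact, so it lies in the closed $\eta$-neighborhood of $F$ for some $\eta\in(0,1/2)$.
Lemma~\ref{lem:r}, applied to the cubical set $F\subset\RR^{2d}$, gives $(r(x),r(f(x)))\in F$.
This is (i).

The lemma also gives $r(N)\subset N$ and $r(E)\subset E$.
If $(x_k)\in\Sol(N,f)$, then $(r(x_k))\in\Sol(N,F)$ by (i).
Hence $r(x_0)\notin E$, and so $x_0\notin E$.
This is (ii).

If $x\in R_i$ and $f(x)\in N$, then $r(f(x))\in F(P_i)\cap N\subset P_i$, so $f(x)\in R_i$.
If $x\in R_1\cap E$, then $r(x)\in P_1\cap E\subset P_2$, so $x\in R_2$.
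This is (iii).

The homotopy $r_t$ preserves each $P_i$ and each $R_i$.
Thus $r\colon R\to P$ is a homotopy inverse of the inclusion $P\subset R$.
Write $r_T\colon T(R)\to T(P)$ for the map given by $r$.
By (i), the formula $\gamma(x):=(r(x),r(f(x)))$ defines a map of pairs $\gamma\colon R\to\Gamma$ with $u\gamma=r$ and $v\gamma=r_Tf_R$.
Applying $\gamma^*$ to \eqref{eq:induced} gives $r^*F_P^*=f_R^*r_T^*$.
Since $i_Pr=r_Ti_R$, we conclude that
\[
r^*I_{F_P}=f_R^*\,r_T^*\,(i_P^*)^{-1}=f_R^*\,(i_R^*)^{-1}r^*=I_{f_R}r^* . \qedhere
\]
\end{proof}

\section{Determining periodic orbits via the Hopf trace formula}\label{sec:periodic}

We use two classical facts \cite[Chapter 2]{Mu}.
The \emph{simplicial approximation theorem} provides, for a triangulation $K$ of $X$ and a continuous $f\colon X\to X$, a subdivision $K'$ of $K$ and a simplicial map $h\colon K'\to K$ such that $h(x)$ always lies in the smallest simplex of $K$ containing $f(x)$.
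The \emph{Hopf trace formula} says that an endomorphism of a finite dimensional cochain complex over a field has the same alternating sum of traces on cochains as on cohomology.

\begin{thm}\label{thm:periodic}
Let $f\colon X\to X$ be continuous, let $N\subset X$ be the union of disjoint cubical sets $N_1,\dots,N_n$, and let $R$ be an exit pair for $f$ in $N$.
If $\Lambda_w(I_{f_R})\neq0$ for a word $w$ of length $p$, then there is a point $x$ with $f^p(x)=x$ and $f^k(x)\in N_{w_k}$ for all $k\geq0$.
\end{thm}

\begin{proof}
Let $\alpha>0$.
Take a triangulation $K$ of $X$ of mesh less than $\alpha$ in which $R_1$, $R_2$, $E$ and all $N_j$ are subcomplexes, and a simplicial approximation $h$ of $f$.
The segment from $f(x)$ to $h(x)$ lies in every subcomplex that contains $f(x)$.
Hence $h$ and $f$ are homotopic as maps $R\to T(R)$.

Since $R_1\cap E\subset R_2$, the inclusion $i_R$ identifies the relative simplicial chain complexes $C(R)$ and $C(T(R))$.
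Both have as a basis the simplices of $R_1$ not contained in $R_2$, each with a fixed orientation.
Subdivision followed by $h$ is therefore a chain map
\[
\varphi\colon C(R)\to C(T(R))=C(R),\qquad \varphi(s)=\sum_{s'}\varphi(s,s')\,s',
\]
whose dual induces $I_{f_R}$.
If $\varphi(s,s')\neq0$, then $s'\subset h(s)$.
The projection $\pi_j$ is induced by the cochain map that keeps the values on simplices in $N_j$ and sets the others to zero.
The Hopf trace formula now reads
\[
\Lambda_w(I_{f_R})=\sum(-1)^{\dim s_0}\,\varphi(s_0,s_1)\varphi(s_1,s_2)\cdots\varphi(s_{p-1},s_0),
\]
where the sum runs over all tuples of basis simplices with $s_k\subset N_{w_k}$.

Some term is nonzero.
For this term choose $x_k\in s_k$ with $h(x_k)\in s_{k+1}$, indices being taken modulo $p$.
Then
\[
|f(x_k)-x_{k+1}|\le|f(x_k)-h(x_k)|+|h(x_k)-x_{k+1}|<2\alpha .
\]
As $\alpha$ was arbitrary, the continuous function $\max_k|f(x_k)-x_{k+1}|$ has a zero on the compact set $N_{w_0}\times\dots\times N_{w_{p-1}}$.
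This zero is the required orbit.
\end{proof}

\section{Semiconjugacies to subshifts}\label{sec:shift}

Recall that $A$ is \emph{irreducible} if the directed graph with an edge $i\to j$ whenever $A(i,j)=1$ is strongly connected.
Every finite path then extends to a cycle, so periodic sequences are dense in $\Sigma_A$ and in $\Sigma_A^+$.

\begin{thm}\label{thm:shift}
Let $F\colon X\mto X$ be an upper semicontinuous cubical map with contractible values.
Let $N$ be an isolating neighborhood for $F$ that is the union of disjoint cubical sets $N_1,\dots,N_n$, and let $P$ be a cubical exit pair for $F$ in $N$.
Assume that $A$ is irreducible and that
\begin{itemize}
\item[(a)] every element of $\Sol(N,F)$ has its itinerary in $\Sigma_A$;
\item[(b)] $\Lambda_w(I_{F_P})\neq0$ for every $A$-cycle $w$.
\end{itemize}
Then $N$ is an isolating neighborhood for every $f\in a_{1/2}(F)$, and the forward and the full itineraries define semiconjugacies
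\[
\theta_f\colon\Inv(N,f)\to\Sigma_A^+,\qquad \Theta_f\colon\Sol(N,f)\to\Sigma_A .
\]
Under either map, each sequence of period $p$ has a preimage of period $p$.
If $f$ is injective on $\Inv(N,f)$, then $\Sol(N,f)$ may be replaced by $\Inv(N,f)$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:transfer} gives the isolation, the map $r$ and the pair $R$.
By Lemma~\ref{lem:r} we have $r(N_j)\subset N_j$.
Thus $(x_k)\in\Sol(N,f)$ has the same itinerary as $(r(x_k))\in\Sol(N,F)$, and by (a) the maps $\theta_f$ and $\Theta_f$ take values in the stated spaces.
They commute with the dynamics, and they are continuous because the $N_j$ are disjoint and compact.

The inclusions $r(N_j)\subset N_j$ also show that $r^*$ commutes with the projections $\pi_j$.
Hence $\Lambda_w(I_{f_R})=\Lambda_w(I_{F_P})\neq0$ for every $A$-cycle $w$.
By Theorem~\ref{thm:periodic}, each sequence of period $p$ is the itinerary of an orbit of period $p$ in $N$.
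The images of $\theta_f$ and $\Theta_f$ are therefore dense.
They are also compact, so both maps are onto.

If $f$ is injective on $\Inv(N,f)$, then $(x_k)\mapsto x_0$ is a continuous bijection between the compact spaces $\Sol(N,f)$ and $\Inv(N,f)$, and it conjugates the shift to $f$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{The computer output}
For each of the two enclosures we take the following finite data from \cite{BMMP}, without independent verification.
\begin{itemize}
\item[(C1)] The upper semicontinuous cubical map $F$ has contractible values.
\item[(C2)] There are a cubical isolating neighborhood $N$ for $F$, with components $N_1,\dots,N_n$, and a cubical weak index pair $P$ in $N$. Here $n=6$ for Theorem~\ref{thm:2d} and $n=5$ for Theorem~\ref{thm:3d}.
\item[(C3)] The matrix $A$ records the transitions between components: an element of $\Sol(N,F)$ passes from $N_i$ to $N_j$ only if $A(i,j)=1$.
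\item[(C4)] The cohomology $H^*(P)$ is concentrated in degree one. It has a basis $\xi^1,\xi^2,\dots$, each element of which belongs to one summand $H^1(P\cap N_j)$, and in this basis $I_{F_P}$ has the matrix $M$ reproduced below.
\end{itemize}
Items (C1), (C2) and (C4) are reported in \cite[Section 10]{BMMP}.
In (C3) we take the transition matrix stated in each theorem of \cite{BMMP} to be that of the transition graph which accompanies it \cite[Figures 2 and 3]{BMMP}.
The original argument needs the same fact where it asserts that itineraries lie in $\Sigma_A$ \cite[proof of Theorem 9.1]{BMMP}.

In view of Proposition~\ref{prop:exist} and Theorem~\ref{thm:shift}, it remains to check irreducibility, condition (b) and the entropy.
By (C4),
\begin{equation}\label{eq:trace}
\Lambda_w(I_{F_P})=-\sum M(l_0,l_1)M(l_1,l_2)\cdots M(l_{p-1},l_0),
\end{equation}
where the sum runs over all choices of generators $\xi^{l_k}$ belonging to $N_{w_k}$.
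For the entropy, recall that a semiconjugacy does not increase it, and that the entropy of $\Sigma_A^+$ is the logarithm of the spectral radius $\lambda$ of $A$.

\subsection{Proof of Theorem~\ref{thm:3d}}
The graph of $A$ consists of the loops $3\to1\to4\to3$ and $3\to2\to5\to3$.
Thus $A$ is irreducible and $\lambda=2^{1/3}>1$.

The generators belonging to $N_1,\dots,N_5$ are $\xi^2,\xi^5,\xi^3,\xi^1,\xi^4$, respectively.
The matrix $M$, and the matrix $M'$ obtained by listing the generators in this order, are
\[
M=\begin{psmallmatrix*}[r]
0&0&-1&0&0\\
-1&0&0&0&0\\
0&-1&0&0&-1\\
0&0&1&0&0\\
0&0&0&-1&0
\end{psmallmatrix*},\qquad
M'=\begin{psmallmatrix*}[r]
0&0&0&-1&0\\
0&0&0&0&-1\\
-1&-1&0&0&0\\
0&0&-1&0&0\\
0&0&1&0&0
\end{psmallmatrix*}.
\]
Up to the signs of its entries, $M'$ is $A$.
The sum \eqref{eq:trace} has the single term $\prod_kM'(w_k,w_{k+1})$, which is $\pm1$ for every $A$-cycle $w$.
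\qed

\subsection{Proof of Theorem~\ref{thm:2d}}
The graph of $A$ is the union of the loops $6\to2\to4\to1\to6$ and $6\to3\to5\to2\to4\to1\to6$.
Thus $A$ is irreducible, and $\lambda^{-4}+\lambda^{-6}=1$, so $\lambda>1$.

The generators $\xi^6,\xi^7,\xi^4,\xi^1,\xi^5,\xi^3$ belong to $N_1,\dots,N_6$, respectively, and the remaining generator $\xi^2$ belongs to $N_1$.
The matrix $M$, and its submatrix $M'$ on the six generators in the order just listed, are
\[
M=\begin{psmallmatrix*}[r]
0&0&0&0&0&1&0\\
0&0&-1&0&0&0&0\\
0&0&0&-1&0&0&-1\\
0&0&0&0&-1&0&0\\
0&0&0&0&0&0&-1\\
0&0&-1&0&0&0&0\\
-1&0&0&0&0&0&0
\end{psmallmatrix*},\qquad
M'=\begin{psmallmatrix*}[r]
0&0&0&0&0&-1\\
0&0&0&-1&0&0\\
0&0&0&0&-1&0\\
1&0&0&0&0&0\\
0&-1&0&0&0&0\\
0&-1&-1&0&0&0
\end{psmallmatrix*}.
\]
The second column of $M$ is zero, so every term of \eqref{eq:trace} that involves $\xi^2$ vanishes.
The one remaining term is $\prod_kM'(w_k,w_{k+1})$.
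Again $M'$ is $A$ up to signs, so this term is $\pm1$ for every $A$-cycle $w$.
\qed

\appendix
\section{Two-sided shifts and noninvertible maps}

We show that $\Sigma_A^+$ cannot be replaced by $\Sigma_A$ in Theorems~\ref{thm:2d} and~\ref{thm:3d}, whatever the choice of $N$ and $\theta_f$.
The argument uses the Markov property of simplicial maps, familiar from Akin's simplicial dynamical systems \cite{Ak}.

\begin{prop}\label{prop:two}
Let $F$ and $A$ be as in Theorem~\ref{thm:2d} or~\ref{thm:3d}, and let $N$ be any isolating neighborhood for some $f_0\in a_{\delta/2}(F)$.
Then for some $f\in a_{\delta/2}(F)$ there is no semiconjugacy $\Inv(N,f)\to\Sigma_A$.
\end{prop}

\begin{proof}
Choose a compact polyhedron $L\subset N$ with $\Inv(N,f_0)\subset\Int L$.
Let $f\colon K'\to K$ be a simplicial approximation of $f_0$, where $L$ is a subcomplex of $K$.
If $K$ is fine enough, then $f\in a_{\delta/2}(F)$ and $S:=\Inv(N,f)=\Inv(L,f)$.
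The latter holds because limits of solutions for maps converging uniformly to $f_0$ are solutions for $f_0$.

Write $x\sim_m y$ if $f^k(x)$ and $f^k(y)$ lie in the same open simplex of $K'$ for each $0\le k\le m$.
There are finitely many classes, and they are convex because $f$ is affine on simplices.
Moreover, $f$ maps each open simplex of $K'$ onto an open simplex of $K$, which is a union of open simplices of $K'$.
Choosing preimages one at a time, we obtain the following property.
\begin{itemize}
\item[$(*)$] If $(x_k)_{k\le0}$ is a solution in $L$ and $y_0\sim_m x_0$, then there is a solution $(y_k)_{k\le0}$ in $L$ with $y_k\sim_m x_k$ for all $k\le0$.
\end{itemize}

Suppose that $\theta\colon S\to\Sigma_A$ is a semiconjugacy.
We claim that, for some $m$, the symbol $\theta(x)_0$ depends only on the $\sim_m$-class of $x\in S$.
Otherwise there are $x^m\sim_m y^m$ in $S$ with $\theta(x^m)_0\neq\theta(y^m)_0$.
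Along a subsequence they converge to $x,y\in S$ with $\theta(x)_0\neq\theta(y)_0$.
By convexity and $(*)$, each point of the segment $[x^m,y^m]$ is the term $z_0$ of a solution $(z_k)_{k\le m}$ in $L$.
Passing to the limit gives $[x,y]\subset S$.
This is impossible, since $\theta(\cdot)_0$ is locally constant.

Fix such an $m$, and let $x_0\sim_m y_0$ be points of $S$.
Take a solution $(x_k)_{k\le0}$ in $S$ and apply $(*)$.
The points $y_k$ lie in $S$, and
\[
\theta(x_0)_k=\theta(x_k)_0=\theta(y_k)_0=\theta(y_0)_k\qquad\text{for all }k\le0 .
\]
Hence the sequences in $\theta(S)$ have only finitely many left halves.
Those in $\Sigma_A$ have infinitely many, since the two loops found in Section~\ref{sec:main} can be concatenated freely.
This contradicts the surjectivity of $\theta$.
\end{proof}

\end{document}
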